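\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ba}{\mathbf a}

\begin{document}

\begin{abstract}
We prove a boundary version of Cartan's uniqueness theorem for weakly pseudoconvex domains in almost complex manifolds of any dimension. If the closure of the domain is compact and contains no entire curve, then a pseudoholomorphic self-map which agrees with the identity to a fixed finite order at one boundary point is the identity. The boundary and the structure are only of class $\mathcal C^3$, and no finite type condition is imposed. We also show that an interior ball, which suffices for bounded domains of $\C^n$, does not suffice once the structure is perturbed.
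\end{abstract}

\title[Finite jet determination in almost complex manifolds]{Finite jet determination at the boundary of pseudoconvex domains in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A holomorphic self-map of a bounded domain of $\C^n$ which has the 1-jet of the identity at one point is the identity \cite{Ca}. This theorem of H.~Cartan does not depend on integrability: K.-H.~Lee \cite{Lee} proved it for Kobayashi hyperbolic almost complex manifolds. Does some finite jet still characterize the identity when the point lies on the boundary?

In $\C^n$ the answer is now known. D.~Burns and S.~Krantz \cite{BK} treated strictly pseudoconvex domains, and conjectured that a finite order of contact suffices at pseudoconvex points of finite type. Convex domains were studied by X.~Huang \cite{Hu} and A.~Zimmer \cite{Zi}. The conjecture was recently settled by C.~Lou, J.~Qiao, H.~Wang and Y.~Zhong, who obtained in particular the following statement \cite[Proposition 2.4]{LQWZ}.

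\begin{theo}\label{known}
Let $\Omega\subset\C^n$ be a bounded domain containing a ball whose boundary passes through $p\in\partial\Omega$. If $F:\Omega\to\Omega$ is holomorphic and $F(z)=z+o(|z-p|^3)$, then $F=\id$.
\end{theo}

Its proof is linear: one forms linear combinations of the iterates of $F$, and uses that they are bounded and holomorphic. A general almost complex manifold has no nonconstant holomorphic function, even locally, and much less is known there. F.~Bertrand and L.~Blanc-Centi \cite{BB} used stationary discs to show that proper maps between strictly pseudoconvex regions of real dimension four are determined by their 2-jet at a boundary point. In higher dimension they obtained 2-jet determination along Levi non-degenerate hypersurfaces for structures close to the standard one. We know of no earlier result at Levi degenerate points.

\bigskip

In this paper we treat all dimensions and all types. Let $M$ be a manifold of real dimension $2n$ with an almost complex structure $J$ of class $\mathcal C^3$. A domain $\Omega=\{\rho<0\}$ is \emph{pseudoconvex} if its Levi form $dd^c_J\rho(v,Jv)$ is nonnegative on $T\partial\Omega\cap JT\partial\Omega$. An \emph{entire curve} is a nonconstant $J$-holomorphic map $\C\to M$.

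\begin{theo}\label{main}
Let $\Omega\Subset M$ be a pseudoconvex domain with $\mathcal C^3$ boundary whose closure contains no entire curve. There is an integer $k$, depending only on $(M,J,\Omega)$, with the following property. If $F:\Omega\to\Omega$ is $J$-holomorphic and
$$F(z)=z+o(|z-p|^k)$$
as $z$ tends nontangentially to some point $p\in\partial\Omega$, then $F=\id$.
\end{theo}

The hypothesis on entire curves holds as soon as there is a strictly $J$-plurisubharmonic function near $\overline\Omega$. It cannot be dropped, as shown by the maps $(w,z)\mapsto(w,z+(1-w)^m)$ of $\Delta\times\mathbb P^1$, where $\Delta$ is the unit disc. The theorem appears to be new for integrable $J$ as well, when $\Omega$ lacks bounded holomorphic functions. It comes with a form of Cartan's theorem which is valid up to the boundary. We write $\delta(z)=\dist(z,\partial\Omega)$.

\begin{theo}\label{quant}
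Let $\Omega$ be as in Theorem \ref{main}. The integer $k$ can be chosen so that for every $J$-holomorphic self-map $F\ne\id$ of $\Omega$ there is $c_F>0$ with
$$\dist(j^1_zF,j^1_z\id)\ge c_F\,\delta(z)^k\qquad\text{for all }z\in\Omega.$$
\end{theo}

\begin{cor}\label{bihol}
Let $\Omega$ be as in Theorem \ref{main}, and let $F_1,F_2$ be $(J,J')$-biholomorphisms from $\Omega$ onto a domain of an almost complex manifold $(M',J')$. Assume that they extend to local diffeomorphisms of class $\mathcal C^k$ near $p\in\partial\Omega$. If their $k$-jets at $p$ are equal, then $F_1=F_2$.
\end{cor}

Our integer $k$ is not explicit. So we do not recover the sharp orders of \cite{LQWZ} and \cite{BB} in the cases treated there, and we do not know whether $k=3$ always works in Theorem \ref{main}. On the other hand, Theorem \ref{known} itself is false in the almost complex setting, for every order of contact.

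\begin{theo}\label{counter}
There are smooth almost complex structures $J$ on $\R^4$, arbitrarily $\mathcal C^\infty$-close to the standard one, with the following property. Some bounded domain $\Omega$, containing a ball whose boundary passes through $0\in\partial\Omega$, has a $J$-holomorphic automorphism $F\neq\id$ such that $F(z)=z+O(|z|^m)$ for all $m$.
\end{theo}

\bigskip

To prove Theorem \ref{main} we replace stationary discs by another extremal object. We consider immersed balls in $\Omega$ on which $J$ is almost standard, and on which the displacement of $F$ is at most a high power of the volume. Among them we take one of nearly maximal volume. This is in the spirit of Eisenman's intrinsic volume \cite{Ei} and of Brody's reparametrization \cite{Br}. If the displacement grew fast when this ball is thickened, then Cartan's iteration argument would give a ball of much larger volume. So it grows slowly. But then a ball close to $\partial\Omega$ could be pushed inward and thickened, which again increases the volume. Hence the maximal ball lies deep inside $\Omega$, and $F$ is almost the identity there.

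Sections 1 and 2 contain the estimates on pseudoholomorphic balls and on their thickenings. In Section 3 we choose the maximal ball and bound the growth of the displacement. Theorems \ref{main} and \ref{quant} are proved in Section 4, and Theorem \ref{counter} in Section 5.

\section{Pseudoholomorphic balls in a pseudoconvex domain}

In Sections 1 to 4, $\Omega$ is as in Theorem \ref{main}. The letters $C,c$ denote positive constants which depend only on $(M,J,\Omega)$ and on the choices made in this section. We write $X\asymp Y$ for $cY\le X\le CY$. The ball of center $y$ and radius $r$ in $\R^{2n}$ is $\B(y,r)$, and $\B_r=\B(0,r)$, $\B=\B_1$. We identify $(\R^{2n},J_{st})$ with $\C^n$.

\subsection{Admissible maps}
Fix a small $\eta>0$, depending only on $n$.

\begin{defi}
A structure $J'$ on $\B$ is \emph{admissible} if $\|J'-J_{st}\|_{\mathcal C^{1,1/2}(\B)}\le\eta$. A map $f:\B\to\Omega$ is \emph{admissible} if it is $(J',J)$-holomorphic for some admissible $J'$.
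\end{defi}

If $f$ is admissible, so are its \emph{rescalings} $f(y+r\,\cdot)$ for $\B(y,r)\subset\B$, and so is $F\circ f$ for any $J$-holomorphic $F:\Omega\to\Omega$.

Let $J'$ be admissible. The construction of Nijenhuis and Woolf \cite{NW,Si} gives $J'$-holomorphic discs $u_e$, depending continuously on $e\in\overline\B_{4/5}$, with $u_e(0)=0$ and $\|u_e(\zeta)-\zeta e\|_{\mathcal C^1(\Delta)}\le1/10$. Apply Brouwer's theorem to $e\mapsto u_e(\zeta)/\zeta$. We get, for $0<|y|\le1/2$, a $J'$-holomorphic disc $u$ with
\begin{equation}\label{disc}
u(0)=0,\qquad u(3|y|/2)=y,\qquad \|du\|\le 9/10 .
\end{equation}

Fix a Riemannian metric on $M$. Since $\overline\Omega$ contains no entire curve, Brody's lemma \cite{Br,KO} bounds the derivative at $0$ of all $J$-holomorphic discs in $\Omega$. By \eqref{disc}, $\|df(0)\|$ is then bounded uniformly for admissible $f$. Multiplying the metric by a constant, we may assume that
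\begin{equation}\label{brody}
\delta\le \frac14\ \text{ on }\Omega,\qquad \|df(y)\|\le\frac1{4(1-|y|)}\ \text{ for all admissible }f .
\end{equation}

We cover $\overline\Omega$ by finitely many coordinate balls, called \emph{patches}, in which $J$ is so $\mathcal C^3$-close to $J_{st}$ that the maps $y\mapsto z+ry$, $r\le1$, pull it back to admissible structures. We choose them and $\epsilon_0>0$ so that any $E\subset\Omega$ of diameter at most $\epsilon_0$ lies in a patch together with its $\epsilon_0$-neighborhood. When $\dist(E,\partial\Omega)\le\epsilon_0$, we also require that this patch has a unit vector $\nu$ such that
\begin{equation}\label{inward}
z+t\nu\in\Omega\quad\text{and}\quad\delta(z+t\nu)\ge ct\qquad(z\in E,\ 0\le t\le c).
\end{equation}

\subsection{Elliptic estimates}
The matrix $\Theta_J=(I-J_{st}J)/2$ satisfies $\Theta_JJ=J_{st}\Theta_J$. So, for an admissible $f$ with values in a patch,
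$$\ba_f=\Theta_J(f)\,df\,\Theta_{J'}^{-1}$$
is a complex $n\times n$ matrix. We may view $\Theta_J$ and $\Theta_{J'}$ as columns of $(1,0)$-forms, and then $f^*\Theta_J=\ba_f\Theta_{J'}$. Differentiating and taking $(1,1)$-parts, we find
\begin{equation}\label{eqa}
\bar\partial\ba_f=P_f\,\ba_f+\ba_f\,P',
\end{equation}
where $\bar\partial v=(dv+i\,dv\circ J')/2$. Here $P_f$ and $P'$ are matrices of $(0,1)$-forms. The matrix $P'$ depends only on $J'$ and is bounded in $\mathcal C^{1/2}$. In the coframe $\overline\Theta_{J'}$, the matrix $P_f$ is linear in $\overline{\ba_f}$, with coefficients which are $\mathcal C^2$ functions of $f$.

\begin{lem}\label{schauder}
\begin{enumerate}[i)]
\item If $f$ is admissible with values in a patch, then $\|f\|_{\mathcal C^{2,1/2}(\B_{3/4})}\le C$ and
$$\textstyle\|\bigwedge^l\ba_f\|_{\mathcal C^{1,1/2}(\B_{3/4})}\le C\sup_\B\|\bigwedge^l\ba_f\|\qquad(0\le l\le n).$$
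\item If $J'$ is admissible and $G:\B(y,r)\to\B$ is $(J',J')$-holomorphic with $|G-\id|\le r$, then $\|G-\id\|_{\mathcal C^{1,1/2}(\B(y,r/2))}\le Cr^{-3/2}\sup|G-\id|$.
\end{enumerate}
\end{lem}

\begin{proof}
In all the systems below the principal part is a small perturbation of the standard $\bar\partial$, so the interior $L^p$ and Schauder estimates apply. The bound on $f$ follows from $df\,J'=J(f)\,df$. By \eqref{eqa}, the minors of order $l$ of $\ba_f$ satisfy a homogeneous linear system with coefficients locally bounded in $\mathcal C^{1/2}$. This gives i).

In ii), the equation $dG\,J'=J'(G)\,dG$ first bounds $dG$ on $\B(y,3r/4)$. Then $X=G-\id$ satisfies the linear system
$$J'(G)\,dX-dX\,J'=-\int_0^1dJ'(\id+tX)X\,dt,$$
whose coefficients are bounded in $\mathcal C^{1/2}$.
\end{proof}

We shall compare two maps by means of vector valued $\mathcal C^1$ functions satisfying
\begin{equation}\label{ineq}
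|\bar\partial v|\le C|v| .
\end{equation}
Let $e_1,\dots,e_{2n}$ be the coordinate vector fields of a patch, and set $q=2n+4$.

\begin{lem}\label{diff}
Let $f,f_0$ be admissible for the same $J'$, and let them map a ball $U\subset\B_{1/2}$ into the same patch.
\begin{enumerate}[i)]
\item The function $v=(f-f_0,\ \ba_f-\ba_{f_0})$ satisfies \eqref{ineq} on $U$.
\item Suppose that $\tau\|df_0^{-1}\|\le C$ on $U$ for some $\tau>0$. Let $j$ be a constant multiple of $\det\ba_f$ with $|j|\le1$ on $U$. Then \eqref{ineq} still holds if we append to $v$ the components
$$j^q\,\Theta_{J'}\,\tau(df^{-1}-df_0^{-1})e_i\qquad(1\le i\le 2n),$$
extended by zero on $\{j=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\|df-df_0\|\le C|v|$, so i) follows from \eqref{eqa}.

For ii), set $W_i=\tau\,df^{-1}e_i$ where $j\ne0$. The Lie derivative of $J'$ along $W_i$ is the pull-back of $\tau\,\partial_iJ$. This reads
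$$J'\,dW_i-dW_i\,J'+dJ'(W_i)=\tau\,df^{-1}(\partial_iJ)(f)\,df=\sum_lW_l\otimes\omega_{il},$$
where $\omega_{il}$ is the $l$-th row of $(\partial_iJ)(f)\,df$. Subtract the same equation for $f_0$. The differences $Z_i=\tau(df^{-1}-df_0^{-1})e_i$ then satisfy
$$|\bar\partial(\Theta_{J'}Z_i)|\le C\sum_l|Z_l|+C\big(|f-f_0|+\|df-df_0\|\big).$$
Moreover $|\bar\partial j|\le C|j|$ by \eqref{eqa}. This proves \eqref{ineq} where $j\neq0$. Finally $jZ_i$ extends as a $\mathcal C^1$ function, so $j^qZ_i$ vanishes with its differential on $\{j=0\}$.
\end{proof}

\subsection{Two inequalities obtained from discs}

\begin{lem}\label{three}
Let $v$ satisfy \eqref{ineq} on $\B_{r_3}$ for an admissible $J'$, and let $r_1\le r_2\le r_3/2\le c$. Then
$$\sup_{\B_{r_2}}|v|\le C\Big(\sup_{\B_{r_1}}|v|\Big)^{\theta}\Big(\sup_{\B_{r_3}}|v|\Big)^{1-\theta}\qquad\text{for }\ 0\le\theta\le\frac{\log(r_3/2r_2)}{\log(r_3/r_1)} .$$
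\end{lem}

\begin{proof}
This is Carleman's similarity principle (see \cite{FHS}). Rescale $\B_{r_3}$ to $\B$, and let $w=v\circ u$ with $u$ as in \eqref{disc}. Then $w_{\bar\zeta}=Hw$ for a measurable matrix $H$ with $\|H\|\le Cr_3$. A Neumann series for the Cauchy transform gives a matrix $Y$ with $Y_{\bar\zeta}=HY$ and $\|Y-I\|\le1/2$. We apply the three circles theorem to the holomorphic map $Y^{-1}w$.
\end{proof}

The next lemma is the only place where pseudoconvexity is used. Its proof rests on the Levi form estimate behind the bounded exhaustion functions of \cite{DF,DS}.

\begin{lem}\label{harnack}
If $f$ is admissible and $\delta\circ f\ge t$ on $\B_r$, $r\le1/2$, then $\delta\circ f\ge cr^Ct$ on $\overline\B_{1/2}$.
\end{lem}

\begin{proof}
The Levi form of $\rho$ has Lipschitz coefficients, and it is nonnegative on complex tangent vectors to $\partial\Omega$. Hence, on $\overline\Omega$,
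$$dd^c_J\rho(v,Jv)\ge-C|\rho|\,|v|^2-C|v|\big(|d\rho(v)|+|d\rho(Jv)|\big).$$
Let $u$ be as in \eqref{disc}. The disc $f\circ u$ has bounded derivative by \eqref{brody}. The Laplacian of $\rho$ along a $J$-holomorphic disc is the Levi form of its derivative \cite{IR}. So the positive function $w=-\rho\circ f\circ u$ satisfies
$$\Delta w\le C(w+|\nabla w|).$$
For a large constant $N$, the function $\phi=|\zeta|^{-N}-1$ satisfies $\Delta\phi>C(\phi+|\nabla\phi|)$ on $\Delta\setminus\{0\}$. Thus $w-cr^Nt\phi$ has no negative local minimum in $\{r<|\zeta|<1\}$. Its lower limits at the boundary of this annulus are nonnegative, so it is nonnegative. We evaluate it at $\zeta=3|y|/2\le3/4$.
\end{proof}

\section{Volumes and thickenings}

\subsection{Volume densities}
For $f$ admissible and $\tau\ge0$, let $\sigma_f$ be the least singular value of $df$, and set
$$D_\tau f=\det(\tau^2I+df^*df)^{1/4}.$$
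A rescaling $f_r=f(y+r\,\cdot)$ satisfies $D_{r\tau}f_r(x)=r^nD_\tau f(y+rx)$. Since $df$ is complex linear, its singular values are comparable in pairs. Hence on $\B_{3/4}$, where $df$ is invertible,
\begin{equation}\label{sing}
\sigma_f\ge cD_0f,\qquad c\,\frac{\tau}{\sigma_f}\le\frac{D_\tau f}{D_0f}\le C\Big(1+\frac\tau{\sigma_f}\Big)^n .
\end{equation}
In a patch, $D_\tau f$ agrees up to a factor $C_0$ with the norm of the vector
$$\textstyle\Pi_\tau f=(\tau^{n-l}\bigwedge^l\ba_f)_{0\le l\le n}.$$
We call a positive function \emph{steady} on a set if its supremum there is at most $4C_0^2$ times its infimum.

\begin{lem}\label{pick}
Let $f$ be admissible, $\B(y_0,r_0)\subset\B_{1/2}$, $D_\tau f(y_0)>0$ and $1\le N\le 2n+2$. There is a ball $\B(y,r)\subset\B(y_0,r_0)$ on which $D_\tau f$ is steady, whose image has diameter at most $\epsilon_0$, and such that
$$r^ND_\tau f(y)\ge c\,r_0^ND_\tau f(y_0).$$
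\end{lem}

\begin{proof}
Shrinking $r_0$ by a constant factor takes care of the diameter. Let $y$ maximize $(r_0-|y-y_0|)^ND_\tau f(y)$, and set $r'=(r_0-|y-y_0|)/2$. Then $D_\tau f\le 2^ND_\tau f(y)$ on $\B(y,r')$. By Lemma \ref{schauder}, $|d\Pi_\tau f|\le C|\Pi_\tau f(y)|/r'$ on $\B(y,r'/2)$. We take $r=cr'$.
\end{proof}

\subsection{Thickenings and their slices}
The small constant $c_1$ below is fixed so that the two constructions of Section 4 satisfy the definition.

\begin{defi}
Let $\Phi$ be admissible with values in a patch, let $0<\tau\le1$, and assume that $D_\tau\Phi$ is steady on $\B$. A \emph{thickening} of $(\Phi,\tau)$ is a map
$$\Psi:\B\times\B_{c_1}\to\Omega,\qquad\Psi(x,b)=\Phi(x)+\tau(b_0+b),$$
where $|b_0|\le1$, such that $\delta\circ\Psi\ge c_1\tau$ and the $\epsilon_0/2$-neighborhood of the image lies in the patch. For $v\in\R^{2n}$ we set
$$|v|_x=\min\{|(u,w)|\ :\ d\Phi(x)u+\tau w=v\}.$$
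\end{defi}

For $|x|\le3/4$ we have $c|v|\le|v|_x\le C|v|/D_\tau\Phi(0)$.

\begin{lem}\label{slice}
Let $\Psi$ be a thickening, $|x|\le1/2$ and $|b|\le c_1/2$. There is a $1$-Lipschitz affine map $\iota=(\iota_1,\iota_2):\B\to\B_{3/4}\times\B_{c_1}$ with $\iota(0)=(x,b)$ such that $S=\Psi\circ\iota$ is an admissible immersion, and
$$|dS(y)^{-1}v|\asymp|v|_{\iota_1(y)},\qquad D_0S\asymp D_\tau\Phi(0),\qquad\|S\|_{\mathcal C^{2,1/2}(\B)}+\|\tau\,dS^{-1}\|_{\mathcal C^{1,1/2}(\B)}\le C .$$
\end{lem}

We call $S$ the \emph{slice} at $(x,b)$.

\begin{proof}
The map $\Psi$ is holomorphic for the structure
$$\hat J=\begin{pmatrix}J'&0\\ \tau^{-1}\big(J(\Psi)-J(\Phi)\big)d\Phi&J(\Psi)\end{pmatrix}.$$
Since $J$ is of class $\mathcal C^3$, $\hat J$ is bounded in $\mathcal C^{1,1/2}(\B_{3/4}\times\B_{c_1})$.

In the frames $\Theta_{J'}$ and $\Theta_J(\Phi)$, the kernel of $d\Psi$ is the complex subspace $\{\ba_\Phi u+\tau w=0\}$. Up to signs, its Pl\"ucker vector is $\Pi_\tau\Phi/D_\tau\Phi(0)$. By steadiness and Lemma \ref{schauder}, this vector is bounded below, and bounded in $\mathcal C^{1,1/2}(\B_{3/4})$.

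Let $E$ be the orthogonal complement of the kernel at $(x,b)$. It follows that the projection $\pi$ onto $E$ along $\ker d\Psi$ is defined and bounded in $\mathcal C^{1,1/2}$ on a ball of radius $c$ about $(x,b)$. We have $(d\Psi|_E)^{-1}d\Psi=\pi$, and in particular $\tau(d\Psi|_E)^{-1}v=\pi(0,v)$. So the restriction of $\Psi$ to $(x,b)+E$ satisfies the three estimates. It pulls $J$ back to $\pi\hat J|_E$, which is bounded in $\mathcal C^{1,1/2}$. A linear change of variables of bounded distortion makes this structure standard at $(x,b)$. A dilation by a constant factor then makes it admissible.
\end{proof}

\subsection{Lifts and translations}
Let $F:\Omega\to\Omega$ be $J$-holomorphic. In a patch we write $\xi(z)=F(z)-z$, and a bound on $\xi(z)$ includes the assertion that $F(z)$ lies in the patch. A \emph{lift} of $F$ through $f$ is a continuous map $G$ from a subset of $\B$ to $\B$ such that $f\circ G=F\circ f$. Note that $G$ is then a lift through $F^T\circ f$ for every $T\ge0$.

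Let $S$ be an admissible immersion into a patch. We record two elementary facts.

\begin{enumerate}[(a)]
\item Suppose $\sigma_S\ge\sigma$. A lift with $|G(y)-y|\le c\sigma$ at $y\in\B_{1/2}$ satisfies $|G(y)-y|\asymp|dS(y)^{-1}\xi(S(y))|$. Conversely, such a lift exists and is unique where $|dS^{-1}\xi(S)|\le c'\sigma$, and it is holomorphic for $S^*J$. This is the inverse function theorem, since $d^2S$ is bounded.
\item Let $w\in\R^{2n}$, and suppose that the vector field $dS^{-1}w$ has $\mathcal C^1$-norm at most $c$ on a ball of fixed radius. On a smaller ball, its time one flow $\varphi$ satisfies
$$S\circ\varphi=S+w,\qquad dS(\varphi)^{-1}=d\varphi\,dS^{-1},\qquad\|d\varphi^{\pm1}\|\le2 .$$
\end{enumerate}

\section{A ball of maximal volume}

From now on $F\neq\id$ is a $J$-holomorphic self-map of $\Omega$. We introduce a large integer $A$, which will be fixed in Section 4 independently of $F$. \emph{The constants $C,c$ depend neither on $F$ nor on $A$.}

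\subsection{Cells}

\begin{defi}
A \emph{cell} is a pair $(\Phi,\tau)$, where $\Phi$ is admissible, $\Phi(\B)$ has diameter at most $\epsilon_0$, $0\le\tau\le\inf\delta\circ\Phi$, and both $D_0\Phi$ and $D_\tau\Phi$ are steady on $\B$. Its \emph{volume} and its \emph{displacement} are
$$\mathrm{vol}(\Phi,\tau)=\sqrt{D_0\Phi(0)\,D_\tau\Phi(0)},\qquad\alpha(\Phi)=\min\Big(\frac12,\ \inf_G\sup_{\B_{1/2}}|G-\id|\Big),$$
where $G$ ranges over the lifts of $F$ through $\Phi$ defined on $\B_{1/2}$.
\end{defi}

Thus a cell gets partial credit for the volume it would have after thickening. By \eqref{brody}, all volumes are at most $1/2$.

Let $0<\lambda\le1$, and assume that some cell satisfies
\begin{equation}\label{constraint}
\alpha(\Phi)\le\lambda\,\mathrm{vol}(\Phi,\tau)^A .
\end{equation}
Among these cells choose one, $(\Phi_*,\tau_*)$, whose volume $V$ is at least half the supremum. Set $a=\lambda V^A$. Then
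\begin{equation}\label{small}
\alpha(\Phi_*)\le a\le V^A\le2^{-A}.
\end{equation}
Every cell, whether or not it satisfies \eqref{constraint}, obeys
\begin{equation}\label{max}
\mathrm{vol}(\Phi,\tau)\le V\max\big(2,(\alpha(\Phi)/a)^{1/A}\big).
\end{equation}
This gives pointwise bounds for maps which need not be immersions.

\begin{lem}\label{apriori}
Let $f$ be admissible, and let $G$ be a lift of $F$ through $f$ on $\B_{1/2}$ with $|G-\id|\le Ka$, $K\ge1$. Let $0\le\tau\le\inf_{\B_{1/2}}\delta\circ f$. Then on $\B_{1/4}$
$$\frac{D_0f}{K^{1/A}V}\le C\qquad\text{and}\qquad\tau\Big(\frac{D_0f}{K^{1/A}V}\Big)^q\le C\sigma_f .$$
\end{lem}

\begin{proof}
Set $V'=K^{1/A}V$. Suppose that $\B(y,r)\subset\B_{1/2}$ and that $(f(y+r\,\cdot),rt)$ is a cell. Its displacement is at most $Ka/r$, so \eqref{max} gives
\begin{equation}\label{test}
r^{n+1}\sqrt{D_0f(y)\,D_tf(y)}\le2V' .
\end{equation}
Take $t=0$ and use Lemma \ref{pick} with $N=n+1$. We get $D_0f\le CV'$ on $\B_{3/8}$.

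Now let $y_0\in\B_{1/4}$ and $\epsilon=D_0f(y_0)/V'>0$. By the first bound and Lemma \ref{schauder}, the gradient of $\det\ba_f$ is at most $CV'$ on $\B(y_0,c)$. So $D_0f$ is steady on $\B(y_0,c\epsilon)$. Apply Lemma \ref{pick} to $D_\tau f$ in this ball, with $N=2n+2$. Then \eqref{test} with $t=\tau$ yields
$$\epsilon^{2n+2}D_0f(y_0)\,D_\tau f(y_0)\le CV'^2 .$$
By \eqref{sing}, $\epsilon^{2n+4}\tau\le C\sigma_f(y_0)$.
\end{proof}

\subsection{Growth of the displacement on a thickening}
The following proposition is the heart of the proof. Set $\gamma=1/(12n)$.

\begin{prop}\label{growth}
There are constants $s_0>0$ and $B\ge1$, independent of $F$ and $A$, such that the following holds for all large $A$. Let $\Psi$ be a thickening of $(\Phi,\tau)$, let $0<s\le s_0$ and $1/s\le K\le V^{-\sqrt A}$. Assume that $D_\tau\Phi(0)\ge V/K$ and
$$|\xi(\Psi(x,b))|_x\le Ka\qquad\text{for }|x|\le1/8,\ |b|\le s .$$
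Then
\begin{enumerate}[i)]
\item $|\xi(\Psi(x,b))|_x\le K^Ba$ for $|x|\le s^{3\gamma}$ and $|b|\le s^{3\gamma}$;
\item $s^{1/4}D_\tau\Phi(0)\le CK^{(B+1)/A}\,V$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{small}, $K/V\le a^{-2/\sqrt A}$ and $a\le 2^{-A}$. So for large $A$, constants and fixed powers of $K/V$ are smaller than any prescribed negative power of $a$.

\medskip
\noindent\emph{Step 1: a rough bound.}
Fix $|x|\le1/8$, and consider the admissible maps $f_0(y)=\Psi(x,c_1y)$ and $f=F\circ f_0$. They send $\B_c$ into the patch, with bounded second derivatives. We have $|f-f_0|\le CKa$ on $\B_s$. By interpolation, $\|f-f_0\|_{\mathcal C^1(\B_{s/2})}\le a^{1/3}$. Apply Lemmas \ref{diff} i) and \ref{three} with radii $s/2$, $s^\gamma/c_1$ and $c$. If $s_0$ is small we may take $\theta=\gamma/2$. So $|\xi\circ\Psi|\le Ca^{\gamma/6}$ for $|b|\le s^\gamma$, and
\begin{equation}\label{rough}
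|\xi(\Psi(x,b))|_x\le a^{\gamma/7}\qquad(|x|\le1/8,\ |b|\le s^\gamma).
\end{equation}
A slice $S$ has $\sigma_S\ge cV/K\ge a^{\gamma/14}$. By (a), $F$ has a holomorphic lift $G$ through $S$ over the region in \eqref{rough}, and $|G-\id|\asymp|dS^{-1}\xi(S)|$.

This shows that i) implies ii). Indeed, rescale the slice at $(0,0)$ by the factor $r=s^{3\gamma}$. The rescaled lift moves points by at most $CK^{B+1}a$. Since $r^n=s^{1/4}$, ii) is the first bound of Lemma \ref{apriori}.

\medskip
\noindent\emph{Step 2: choice of a scale.}
For $h\ge0$ set
$$R_h(x)=s^{\gamma+h+16|x|},\qquad E_h=\{|x|\le1/8,\ |b|\le R_h(x)\},\qquad\mu(h)=\log\max_{E_h}\frac{|\xi\circ\Psi|_x}{a}.$$
Then $\mu(h)\le\log K$ for $h\ge1$. For small $s_0$, each $R_h$ is $1$-Lipschitz, and $E_\gamma$ contains the region in i). So we assume that $\mu(\gamma)>B\log K$ and look for a contradiction.

Let $m$ be a large constant, to be fixed in Step 3. Choose $h\in(0,1]$ maximizing $h^m\mu(h)$, and write $\mu=\mu(h)$. Then $\mu\ge\gamma^mBh^{-m}\log K$. Set $Q=K\mu/h$. Given any $\epsilon>0$, a large $B$ ensures that
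\begin{equation}\label{Q}
2\le K\le Q\le e^{\epsilon\mu}\le a^{-\epsilon},
\end{equation}
the last inequality coming from \eqref{rough}. The constants below may depend on $m$, but not on $\epsilon$ or $B$. By the choice of $h$,
\begin{equation}\label{mu}
\mu\Big(h+\frac hm\Big)\le\frac\mu2,\qquad\mu\Big(\frac h2\Big)\le2^m\mu,\qquad\mu\Big(h-\frac h{m\mu}\Big)\le\mu+2 .
\end{equation}

Let the maximum defining $\mu$ be attained at $(x_0,b')$. Since $e^\mu>2K$, we have $|b'|>s$. Hence $|x_0|<1/16$ and $R:=R_h(x_0)>s$. Apply the mean value inequality between $b=0$ and $b=b'$. We obtain $b_1$ with $|b_1|\le R$, and an index $i$, such that
\begin{equation}\label{deriv}
|\tau(dF-I)e_i|_{x_0}\ge c\,e^\mu a\qquad\text{at the point }\Psi(x_0,b_1).
\end{equation}

\medskip
\noindent\emph{Step 3: three balls in a slice.}
Set $\ell=h\log(1/s)/m$ and $b_2=e^{-2\ell}b_1$. Let $S$ be the slice at $(x_0,b_2)$, with lift $G$. Let $\varphi$ be the flow given by (b) for $w=\tau(b_1-b_2)$, and set $y_1=\varphi(0)$. Then $S(y_1)=\Psi(x_0,b_1)$ and $|y_1|\le C_2|b_1-b_2|$ for a constant $C_2\ge1$ independent of $m$. Define
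$$r_1=\frac R2(e^{-\ell}-e^{-2\ell}),\quad r_2=C_2R(1-e^{-2\ell}),\quad r_3=\frac R2(e^{m\ell/2}-1),\quad r_4=\frac{R\ell}{2\mu}.$$
All these radii are at least $Q^{-C}$, and $r_3\le s^\gamma$. We have
$$1\le\frac{r_2}{r_1}\le4C_2e^{\ell},\qquad\frac{r_3}{r_2}\ge\frac{m}{8C_2}e^{m\ell/4}.$$
We fix $m$ so large that
\begin{equation}\label{ratio}
r_3/r_2\ge64\,r_2/r_1\qquad\text{for all }\ell>0 .
\end{equation}

The balls of radii $r_1$ and $r_3$ about $(x_0,b_2)$ lie in $E_{h+h/m}$ and $E_{h/2}$ respectively. The ball of radius $r_4$ about $(x_0,b_1)$ lies in $E_{h-h/(m\mu)}$, and $S(\varphi(y))=\Psi(\iota(y)+(0,b_1-b_2))$. So \eqref{mu}, Lemma \ref{slice} and (b) give
\begin{equation}\label{G}
|G-\id|\le\begin{cases}Ce^{\mu/2}a&\text{on }\B_{r_1},\\ Ce^{2^m\mu}a&\text{on }\B_{r_3},\\ Ce^{\mu}a&\text{on }\B(y_1,r_4/2).\end{cases}
\end{equation}
On these balls we also have $|G-\id|\le Ca^{\gamma/7}$. For small $\epsilon$, this is negligible with respect to all the radii.

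\medskip
\noindent\emph{Step 4: iteration.}
Let $N$ be a large constant, and set
$$T=\lfloor Q^{-N}e^{-\mu}a^{-1}\rfloor,\qquad f=F^T\circ S .$$
By \eqref{rough} and \eqref{Q}, $T\ge1$ if $\epsilon$ is small. The map $f$ is admissible, and $f=S\circ G^T$ wherever $G^T$ is defined. We compare $f$ with $S$ in three places.

\smallskip
\emph{On the inner ball.} By \eqref{G} and Lemma \ref{schauder} ii), $T\|G-\id\|_{\mathcal C^1(\B_{r_1/2})}\le Q^Ce^{-\mu/2}$. So $G^T$ is defined on $\B_{r_1/4}$, and
\begin{equation}\label{inner}
\|G^T-\id\|_{\mathcal C^1(\B_{r_1/4})}\le Q^Ce^{-\mu/2}.
\end{equation}

\smallskip
\emph{At the point $y_1$.} Let $W=\tau\,dS^{-1}e_i$, and consider the vector field
$$\beta=G^*W-W=\tau\,dS^{-1}(dF^{-1}-I)e_i .$$
We have $\tau\,dS^{-1}(dF-I)e_i=-dS^{-1}\,dS(G)\,dG\,\beta$. The matrix $dS^{-1}dS(G)\,dG$ is bounded at $y_1$, because $|G-\id|\le c\sigma_S$. Since $|dS(y_1)^{-1}v|\asymp|v|_{x_0}$, \eqref{deriv} gives
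$$|\beta(y_1)|\ge c\,e^\mu a .$$
The field $W$ is bounded in $\mathcal C^{1,1/2}$. So by \eqref{G} and Lemma \ref{schauder} ii), on $\B(y_1,r_4/4)$,
$$\|G-\id\|_{\mathcal C^{1,1/2}}+\|\beta\|_{\mathcal C^{1/2}}\le Q^Ce^\mu a .$$
Hence for $0\le t\le T$, the 1-jet of $G^t$ at $y_1$ is within $Q^{C-N}$ of that of the identity. It follows that
$$|(G^t)^*\beta(y_1)-\beta(y_1)|\le Q^{C-N/2}e^\mu a,$$
with $C$ independent of $N$. We fix $N$ so that this is at most $|\beta(y_1)|/2$. Summing over $0\le t<T$, we get $|(G^T)^*W-W|(y_1)\ge T|\beta(y_1)|/2$. Therefore
\begin{equation}\label{middle}
|\tau(df^{-1}-dS^{-1})e_i|(y_1)\ge Q^{-C},\qquad D_0f(y_1)\asymp D_0S(y_1)\ge cV/K .
\end{equation}

\smallskip
\emph{On the outer ball.} Here $G^T$ need not be defined, but $G$ is still a lift of $F$ through $f$. On $\B_{r_1/4}$ the map $f$ takes its values in $S(\B)$, so $\delta\circ f\ge c_1\tau$ there. By Lemma \ref{harnack}, $\delta\circ f\ge Q^{-C}\tau$ on $\B_{1/2}$. By \eqref{brody}, $f(\B_{r_3})$ lies in the patch.

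Apply Lemma \ref{apriori} to $f(r_3\,\cdot)$, with $K'=Q^Ce^{2^m\mu}$ in place of $K$. The function $j=c\,r_3^n\det\ba_f/(K'^{1/A}V)$ satisfies
\begin{equation}\label{outer}
|j|\le1,\qquad|j|^q\,\tau\|df^{-1}\|\le Q^C\qquad\text{on }\B_{r_3/4}.
\end{equation}
By \eqref{middle}, $|j(y_1)|\ge Q^{-C}e^{-2^m\mu/A}$.

\medskip
\noindent\emph{Step 5: conclusion.}
Let $v$ be the function of Lemma \ref{diff} ii) for $f$, $f_0=S$ and this $j$. By \eqref{inner}, \eqref{middle} and \eqref{outer},
$$\sup_{\B_{r_1/4}}|v|\le Q^Ce^{-\mu/2},\qquad|v(y_1)|\ge Q^{-C}e^{-q2^m\mu/A},\qquad\sup_{\B_{r_3/4}}|v|\le Q^C .$$
By \eqref{ratio}, Lemma \ref{three} applies to the radii $r_1/4$, $r_2$, $r_3/4$ with $\theta=1/2$. For $A\ge q2^{m+3}$ it gives $e^{\mu/8}\le Q^C$. This contradicts \eqref{Q} when $\epsilon$ is small. The choice of $\epsilon$, and hence that of $B$, did not depend on $A$.
\end{proof}

\section{Finite jet determination at the boundary}

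\subsection{The maximal cell is far from the boundary}
We decrease $s_0$ so that $3s_0\le s_0^{3\gamma}$. We work in a patch containing the $\epsilon_0$-neighborhood of $\Phi_*(\B)$, chosen as in \eqref{inward} if this set is close to $\partial\Omega$.

\begin{lem}\label{slab}
If $\sigma_{\Phi_*}\ge\sigma$ on $\B_{1/4}$, then
$$|d\Phi_*(x)^{-1}\xi(\Phi_*(x)+w)|\le Ca\qquad(|x|\le1/8,\ |w|\le c\sigma).$$
\end{lem}

\begin{proof}
We have $\sigma_{\Phi_*}\ge cD_0\Phi_*(0)\ge cV^2$ on $\B_{3/4}$. So \eqref{small} and (a) give $|d\Phi_*^{-1}\xi(\Phi_*)|\le Ca$ on $\B_{1/2}$. On $\B_{1/4}$, the determinant of $\ba_{\Phi_*}$ is comparable in modulus to $D_0\Phi_*(0)$, and the minors of order $n-1$ are at most $CD_0\Phi_*(0)/\sigma$. By Lemma \ref{schauder}, $\|d\Phi_*^{-1}\|_{\mathcal C^1(\B_{3/16})}\le C/\sigma$. We conclude by (b).
\end{proof}

\begin{lem}\label{thick}
For large $A$ we have $D_0\Phi_*\ge cV$ on $\B$.
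\end{lem}

\begin{proof}
Let $s_*=D_0\Phi_*(0)/D_{\tau_*}\Phi_*(0)$. Then $D_0\Phi_*(0)=Vs_*^{1/2}$ and $D_{\tau_*}\Phi_*(0)=Vs_*^{-1/2}$; in particular $s_*\ge V^2$. We must bound $s_*$ from below, so we may assume that it is small. Then $\tau_*>0$.

Since $\tau_*\le\delta\circ\Phi_*$, the map $\Phi_*(x)+\tau_*b$ is a thickening. By \eqref{sing}, $\sigma_{\Phi_*}\ge cs_*\tau_*$ on $\B_{1/4}$. By Lemma \ref{slab}, Proposition \ref{growth} applies with $s=cs_*$ and $K=1/s$. Part ii) reads $s^{-1/4}\le Cs^{-(B+1)/A}$. For $A\ge8(B+1)$ this gives $s\ge c$.
\end{proof}

\begin{prop}\label{deep}
One can choose $A$ and $c_*>0$, independent of $F$ and $\lambda$, with the following property. If some cell satisfies \eqref{constraint}, then $\dist(F,\id)\le C\lambda$ on a ball of radius $c_*$ contained in $\{z\in\Omega:\delta(z)\ge c_*\}$.
\end{prop}

\begin{proof}
Let $d$ be the minimum of $\delta\circ\Phi_*$ on $\overline\B_{1/2}$. By Lemmas \ref{apriori} and \ref{thick}, $\sigma_{\Phi_*}\ge cd$ on $\B_{1/4}$. So Lemma \ref{slab} gives
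\begin{equation}\label{start}
|d\Phi_*(x)^{-1}\xi(\Phi_*(x)+w)|\le Ca\qquad(|x|\le1/8,\ |w|\le cd).
\end{equation}
Since $a\le\lambda$, it suffices to bound $d$ from below. Let $\Lambda$ be a large number, and suppose that $d\le c/\Lambda$, so that \eqref{inward} holds for $t\le\Lambda d$. We keep track of the dependence on $\Lambda$.

\smallskip
We first show that thickening by $\Lambda d$ gains a factor $c\Lambda$. By Lemma \ref{harnack}, there is $x_1\in\overline\B_{1/32}$ with $\delta(\Phi_*(x_1))\le Cd$. A path from $\Phi_*(x_1)$ to $\partial\Omega$ cannot be lifted through $\Phi_*$ within $\overline\B_{1/16}$. Hence $\sigma_{\Phi_*}(x_2)\le Cd$ for some $x_2\in\overline\B_{1/16}$. By \eqref{sing},
$$D_{\Lambda d}\Phi_*(x_2)\ge c\Lambda D_0\Phi_*(0),\qquad D_{\Lambda d}\Phi_*\le C\Lambda^nD_0\Phi_*(0)\ \text{ on }\B_{1/4}.$$
Apply Lemma \ref{pick} in $\B(x_2,1/16)$ with $N=n$. It gives a ball $\B(x_3,r)\subset\B_{1/8}$, and necessarily $r\ge c/\Lambda$. Set $\Phi=\Phi_*(x_3+r\,\cdot)$ and $\tau=r\Lambda d$. Then $D_\tau\Phi$ is steady on $\B$, and
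\begin{equation}\label{gain}
D_\tau\Phi\ge c\Lambda V .
\end{equation}
Let $|\cdot|_x$ be the norms attached to $(\Phi,\tau)$. By \eqref{inward}, for $t>0$ and $|x_*|+t\le1$ the map
$$\Psi_{x_*,t}(x,b)=\Phi(x_*+tx)+t\tau(\nu+b)$$
is a thickening of $(\Phi(x_*+t\,\cdot),t\tau)$. Its norms are $t^{-1}|\cdot|_{x_*+tx}$.

\smallskip
We now push inward. Set $t_i=(1+s_0)^ic/\Lambda$, and let $i_*$ be the last index with $t_{i_*}\le s_0/4$. Then $t_{i_*}\ge s_0/8$ and $t_0+\dots+t_{i_*}\le1/2$. We claim that there are numbers $K_i$, depending on $\Lambda$ but not on $A$ or $F$, such that for large $A$ and $0\le i\le i_*$,
\begin{equation}\label{chain}
|\xi(\Phi(x)+t_i\tau(\nu+b))|_x\le K_ia\qquad\Big(|x|<1-\sum_{l<i}t_l,\ \ |b|\le s_0\Big).
\end{equation}
For $i=0$ this follows from \eqref{start}. Assume it for $i$, and let $|x_*|<1-\sum_{l\le i}t_l$. Proposition \ref{growth} applies to $\Psi_{x_*,t_i}$ with $s=s_0$ and a number $K$ depending only on $\Lambda$; note that $K\le2^{\sqrt A}\le V^{-\sqrt A}$ for large $A$. If $|b|\le s_0$, then $t_{i+1}(\nu+b)=t_i(\nu+b')$ with $|b'|\le3s_0\le s_0^{3\gamma}$. So part i) gives \eqref{chain} for $i+1$ at the point $x_*$.

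Finally, apply part ii) to $\Psi_{0,t_{i_*}}$. With \eqref{gain} it gives
$$\Lambda\le C_3K^{(B+1)/A},$$
where $C_3$ depends neither on $\Lambda$ nor on $A$, and $K$ does not depend on $A$. We fix $\Lambda>2C_3$, and then $A$ so large that $K^{(B+1)/A}\le2$. This is a contradiction, so $d>c/\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $A$ as in Proposition \ref{deep}, and set $k=2nA+2$. Let $F\ne\id$. By unique continuation (see \cite[\S5.3]{BB}), $F$ is not the identity on any open set. By compactness, the supremum of $\dist(F,\id)$ over a ball as in Proposition \ref{deep} has a positive lower bound independent of the ball. So there is $\lambda_F>0$ such that every cell satisfies
$$\alpha(\Phi)\ge\lambda_F\,\mathrm{vol}(\Phi,\tau)^A .$$
Apply this to the cell $(x\mapsto z+rx,\ 0)$, where $z\in\Omega$ and $r\le c\,\delta(z)$. Its volume is comparable to $r^n$, and its displacement is at most $Cr^{-1}\sup_{\B(z,r)}\dist(F,\id)$. We obtain
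\begin{equation}\label{final}
\sup_{\B(z,r)}\dist(F,\id)\ge c_F\,r^{nA+1}\qquad(z\in\Omega,\ r\le c\,\delta(z)).
\end{equation}
Let $z$ tend to $p$ along the normal, with $r=c\,\delta(z)$. Then \eqref{final} excludes $F(z)=z+o(|z-p|^k)$. \qed

\medskip
Corollary \ref{bihol} follows. Indeed, let $\hat F_2$ be the extension of $F_2$. Then $\hat F_2^{-1}(F_1(z))=z+o(|z-p|^k)$. When $z$ tends to $p$ nontangentially, this point lies in $\Omega$, so it equals $F_2^{-1}(F_1(z))$. Hence $F_2^{-1}\circ F_1=\id$.

\subsection{Proof of Theorem \ref{quant}}
We use Cartan's argument to pass from a 1-jet to a ball. Let $z\in\Omega$ and $r=c\,\delta(z)^2$. By Lemma \ref{schauder}, if $c$ is small, every $J$-holomorphic self-map $H$ of $\Omega$ with $|H(z)-z|\le r$ satisfies $\|d^2H\|\le1/(8r)$ on $\B(z,r)$.

Suppose that $|F(z)-z|+\|dF(z)-I\|\le\epsilon$, where $0<\epsilon\le r/16$, and set $T=\lfloor r/(8\epsilon)\rfloor$. As long as $|F^t(z)-z|\le r$ and $\|dF^t(z)-I\|\le1/8$, we have $\|dF^t-I\|\le1/4$ on $\B(z,r)$. Then $F^{t+1}=F^t\circ F$ gives
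$$|F^{t+1}(z)-F^t(z)|\le2\epsilon,\qquad\|dF^{t+1}(z)-dF^t(z)\|\le\epsilon/r .$$
So these bounds hold for all $t\le T$.

Let $y\in\B(z,r/2)$. Then $F(y)\in\B(z,r)$, and $F^t(F(y))-F^t(y)$ differs from $\xi(y)$ by at most $|\xi(y)|/4$. Summing over $t<T$, we get
$$\tfrac34T|\xi(y)|\le|F^T(y)-y|\le2r .$$
Thus $|\xi|\le C\epsilon$ on $\B(z,r/2)$. By \eqref{final}, $\epsilon\ge c_F\,\delta(z)^{2nA+2}$, with a new constant $c_F$. \qed

\begin{rem}
The boundary entered the proofs only through \eqref{inward} and Lemma \ref{harnack}. Both hold for a transversal intersection of finitely many pseudoconvex domains of class $\mathcal C^3$, as one sees by treating each defining function separately. So Theorems \ref{main} and \ref{quant} hold for such domains, including at corners. In this class $k$ must depend on the domain: a planar lens of angle $\vartheta$ has automorphisms tangent to the identity to order $1+\pi/\vartheta$ at a vertex.
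\end{rem}

\section{Failure of uniqueness under an interior ball condition}

We prove Theorem \ref{counter}. We start from a union of strips which is invariant under $(x,w)\mapsto(x+h(w),w)$, where $h$ is flat at $0$. We then compress the strips into a bounded set, by a map which is holomorphic up to a flat error.

\subsection{Compressing the strips}
Let $w\ne0$ be small, with $|\arg w|<2\pi/3$. Set $\ell=\log(1/w)$, $L=\log(1/|w|)$, and
$$h(w)=\exp(-\ell^{3/2}-\ell/4),\qquad R(w)=\frac{|w|^{1/2}}{|h(w)|}=\exp\big(L^{3/2}-L/4+o(1)\big).$$
For $\mathrm{Re}\,\sigma\ge1$ and $|\mathrm{Im}\,\sigma|<1$, define the holomorphic functions
$$u(\sigma,w)=\exp\big((\ell-\sigma^{2/3})/8\big),\qquad Q(\sigma,w)=\int_1^\sigma e^{-u(t,w)}\,dt .$$
We have $|\arg u|\le\pi/8$. So $1-\partial_\sigma Q=1-e^{-u}$ has modulus at most $\min(2,|u|)$, and argument at most some $\theta_0<\pi/2$ in absolute value.

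Fix $N\ge8/\cos\theta_0$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,N]$ and to $1$ on $[2N,\infty)$. On the set $U=\{(x,w):|\mathrm{Im}(x/h)|<2R\}$, with $w$ as above, define
$$E(x,w)=\Big(x\exp\big(-\chi(|x|/|w|^{1/2})\,Q(\sigma,w)\big),\ w\Big),\qquad\sigma=\log(\pm x/h),$$
where the sign is that of $\mathrm{Re}(x/h)$. This map is the identity for $|x|\le N|w|^{1/2}$. It is holomorphic outside $Z=U\cap\{N\le|x|/|w|^{1/2}\le2N\}$. We denote its first component by $E_1$ and check three properties.

\smallskip
\emph{The error is flat.} If $|x|\le3N|w|^{1/2}$, then $(\mathrm{Re}\,\sigma)^{2/3}\le L-\sqrt L/7$. Hence
$$|Q|\le CL^{3/2}\exp(-ce^{\sqrt L/56})=O(|w|^m)\qquad\text{for all }m .$$
By Cauchy's estimates on bidiscs of radius $|w|^2$, the map $E-\id$ and all its derivatives are $O(|w|^m)$ on $Z$, for all $m$.

\smallskip
\emph{The image is bounded.} We have $|u|\asymp\exp((L-(\mathrm{Re}\,\sigma)^{2/3})/8)$. So $|Q|\le C\sqrt L$ for $\mathrm{Re}\,\sigma\le L^{3/2}$. On $\{\mathrm{Re}\,\sigma\ge L^{3/2}\}$ the derivative of $\sigma-Q$ is bounded by $|u|$, so $\sigma-Q$ varies there by at most $C\sqrt L$. Therefore
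$$|E_1|\le|h|\,e^{L^{3/2}+C\sqrt L}\le C|w|^{1/4}e^{C\sqrt L}\le C.$$

\smallskip
\emph{The map $E$ is an embedding.} If $|x|\ge N|w|^{1/2}$, then $\sigma$ lies in the half-strip $\{\mathrm{Re}\,\sigma\ge\log(NR),\ |\mathrm{Im}\,\sigma|\le4/N\}$, and $E_1=\pm he^{g(\sigma)}$ with $g=\sigma-\chi Q$. The differential of $g$ is multiplication by $1-e^{-u}$ where $\chi=1$, and it is close to the identity elsewhere. By convexity, for $\sigma_1\ne\sigma_2$,
$$g(\sigma_1)-g(\sigma_2)=\kappa(\sigma_1-\sigma_2),\qquad0<|\kappa|\le2,\quad|\arg\kappa|\le\theta_0 .$$
If this difference is purely imaginary, its modulus is at most $16/(N\cos\theta_0)<\pi$. So it never lies in $i\pi\mathbb Z$, and $E$ is an injective immersion on $\{|x|\ge N|w|^{1/2}\}$. Since $\mathrm{Re}\,g$ increases along horizontal lines, $|E_1|\ge N|w|^{1/2}$ on this set. Hence $E$ is an embedding of $U$.

\subsection{Proof of Theorem \ref{counter}}
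For small $r>0$, set
$$U_0=\{|w-r|<r,\ |\mathrm{Im}(x/h)|<R\},\qquad\Omega=E(U_0).$$
This is a bounded domain. On the ball $\{|x|^2+|w-r|^2<r^2\}$ we have $|x|<|w|^{1/2}$. So $\Omega$ contains this ball, and $0\in\partial\Omega$.

The structure $E_*J_{st}$ is described by the conjugate linear tensor $(E_*J_{st}+J_{st})^{-1}(E_*J_{st}-J_{st})$. This tensor is supported in $E(Z)$, and it is flat as $w\to0$. Take a cutoff function $\psi$ equal to $1$ on $U_0$ and supported in
$$\{|w|\le3r,\ |\arg w|\le3\pi/5,\ |\mathrm{Im}(x/h)|\le3R/2\}.$$
We choose it as a product of fixed functions of $|w|/r$, $\arg w$ and $\mathrm{Im}(x/h)/R$. On $Z$, each of its derivatives is then bounded by a power of $1/|w|$, uniformly in $r$. Multiply the tensor by $\psi\circ E^{-1}$ and extend it by zero. This defines a smooth almost complex structure $J$ on $\R^4$, equal to $E_*J_{st}$ on $\Omega$. It tends to $J_{st}$ in the $\mathcal C^\infty$ topology as $r\to0$.

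The map $(x,w)\mapsto(x+h(w),w)$ is a biholomorphism of $U_0$. Its conjugate $F$ by $E$ is a $J$-holomorphic automorphism of $\Omega$, different from the identity. The derivative of $E_1$ in $x$ has norm $1$ for $|x|\le N|w|^{1/2}$, and norm at most $2|E_1|/|x|\le C|w|^{-1/2}$ elsewhere. Hence, on all of $\Omega$,
$$|F-\id|\le C|h(w)|\,|w|^{-1/2}=O(|w|^m)\qquad\text{for all }m .$$
\qed

\end{document}
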